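# Riemannian submersions from simple compact Lie groups: new exceptions and a homogeneity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerin and Shankar found Riemannian submersions from $SO(2n)$ and $SU(2n)$ that are not quotients by group actions. We construct inhomogeneous submersions from groups of the two remaining classical types, including a continuous family from one simple group. We also prove a converse: there is an absolute constant $c>0$ such that every Riemannian submersion from a simple compact Lie group $G$ with fibres of dimension at most $c\dim G$ is the quotient by a free isometric action.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\mathfrak g$ and a bi-invariant metric. Submersions have connected fibres, and foliations are smooth and nonsingular. A foliation is *homogeneous* if its leaves are the orbits of a connected Lie subgroup of $G\times G$. A *biquotient submersion* is the quotient map of a closed subgroup of $G\times G$ that acts freely modulo its ineffective kernel.

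Grove [Gr, Problem 5.4] asked for the structure of all Riemannian submersions from $G$.

### Previous results

Kerin and Shankar [KS] gave Riemannian submersions
$$SO(16)\to S^8,\qquad SO(2n)\to S^{2n-2}\ (n\ge4),\qquad SU(2n)\to S^{4n-3},\ \mathbb{CP}^{2n-2}\ (n\ge3),$$
whose bases are not quotients of $G$ by any free Lie group action. The first arose at a 2007 AIM workshop.

(Their table also lists the base $V_3(\mathbb R^{4n-1})$ and a circle quotient of it. That argument places the isotropy group $Sp(n-1)Sp(1)$ in $SO(4n-4)$, although it acts nontrivially on $\operatorname{Im}\mathbb H$. We do not use these two rows.)

In the other direction, Munteanu [Mu] proved that one-dimensional Riemannian foliations of $G$ are homogeneous. For totally geodesic fibres, Sperança's preprint [S], building on [MT], shows that only coset fibrations occur. Lin, Mendes and Radeschi [LMR] proved that all Riemannian submersions from $G$ are algebraic. I know of no earlier homogeneity theorem for leaves of dimension greater than one without a further hypothesis on the foliation.

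### New results

The groups in [KS] are all of type $A$ or $D$, and the list contains finitely many submersions for each group.

**Theorem A.**

1. *There are inhomogeneous Riemannian submersions $Sp(4)\to S^8$ and $SU(8)\to S^8$. Neither group is the total space of a principal bundle over a manifold homotopy equivalent to $S^8$.*
2. *There is an inhomogeneous Riemannian submersion $SO(9)\to S^8$.*
3. *There are inhomogeneous Riemannian submersions $\pi_\theta:Spin(7)\to\mathbb{CP}^3$, $0<\theta\le\pi/2$, no two of which are congruent under an isometry of $Spin(7)$. As $\theta\to0$ they converge to a biquotient submersion.*

The main result says that all such exceptions have large fibres. Let $\mu(G)$ be the least complex dimension of a flag variety $G_{\mathbb C}/P$ with $P\ne G_{\mathbb C}$:

| type | $A_r$ | $B_r,\ C_r$ | $D_r\ (r\ge4)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
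| $\mu(G)$ | $r$ | $2r-1$ | $2r-2$ | 5 | 15 | 16 | 27 | 57 |

**Theorem B.** *Let $\mathcal F$ be a Riemannian foliation of $G$ with $k$-dimensional leaves. Suppose that*
$$k<\mu(G)\qquad\text{or}\qquad k\le10^{-12}\dim G .$$
*Then $\mathcal F$ is homogeneous. If $\mathcal F$ is given by a Riemannian submersion, this is a biquotient submersion.*

This answers Grove's question in these ranges. Together with [KS], it shows that the least fibre dimension of a non-biquotient submersion from $SO(2n)$ or $SU(2n)$ has order exactly $n^2$. The previous lower bound was $2$. The constant $10^{-12}$ is not optimized, and the classification for larger fibres remains open.

Both bounds come from a criterion at a single point. Let $\mathfrak s$ be a compact simple Lie algebra. An element of $\mathfrak s_{\mathbb C}$ is *regular* if its centralizer has dimension $\operatorname{rank}\mathfrak s$. Call a subspace $H\subset\mathfrak s$ *good* if

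- **(G1)** the elements of $H_{\mathbb C}$ that are not regular in $\mathfrak s_{\mathbb C}$ have codimension at least $3$ in $H_{\mathbb C}$;
- **(G2)** the brackets $[H,H]$ span $\mathfrak s$.

Both conditions are open in the Grassmannian.

**Theorem C.** *If one horizontal space of a Riemannian foliation of $G$, translated to $\mathfrak g$, is good, then the conclusions of Theorem B hold.*

## 2. Proof of Theorem A

We use two observations.

First, a submersion $\pi:M\to B$ is Riemannian for some metric on $B$ if and only if the norm of $\pi^*\zeta$ is constant along the fibre, for each covector $\zeta$ on $B$. Our bases are simply connected, so the fibres are connected.

Second, identify the Killing fields of $G$ with $\mathfrak g\oplus\mathfrak g$, the second summand generating right translations. Let $\mathfrak u$ be the algebra of vertical Killing fields and $\mathfrak u_2$ its second projection. Then $\mathfrak u_2$ normalizes $\mathfrak k=\mathfrak u\cap(0\oplus\mathfrak g)$. Suppose $\pi$ is nonconstant and factors through $G/K_0$ with $\dim K_0>0$. Then $\mathfrak k_0\subset\mathfrak k\ne\mathfrak g$. As $\mathfrak g$ is simple, $\mathfrak u_2$ is a proper subalgebra containing $\mathfrak k_0$.

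**Part 1.** Let $P_0,\dots,P_8$ be anticommuting symmetric involutions of $\mathbb R^{16}$. They generate the full matrix algebra. The octonionic Hopf map
$$h:S^{15}\to S^8,\qquad h(x)=(\langle P_ix,x\rangle)_i,$$
is Riemannian for suitable round metrics.

Put $I_1=P_1P_2$, $I_2=P_2P_0$, $I_3=P_0P_1$. These anticommuting complex structures normalize the span of the $P_i$. So the vector fields $I_ax$ project under $h$ to fields $\bar I_a$ on $S^8$.

Let $G$ be the group $SU(8)$ of $I_1$ and $j=1$, or the group $Sp(4)$ commuting with $I_1,I_2,I_3$ and $j=3$. Give $S^{15}=G/K_0$ the quotient metric. It is invariant under $G$ and under the flows of $I_1,\dots,I_j$, which come from the normalizer of $K_0$. The isotropy representation of this larger group has two inequivalent irreducible summands. So the dual metric has the form
$$\alpha|\xi|^2_{\rm round}+\beta\sum_{a\le j}\xi(I_ax)^2$$
with constants $\alpha,\beta$. On $\xi=h^*\zeta$ this equals $\alpha|\zeta|^2+\beta\sum\zeta(\bar I_a)^2$, which depends only on $\zeta$. Hence $G\to S^{15}\to S^8$ is Riemannian.

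Let $\mathfrak n$ be the normalizer of $\mathfrak k_0$. Its orthogonal complement is an irreducible $\mathfrak k_0$-module that does not occur in $\mathfrak n$ and generates $\mathfrak g$. Thus $\mathfrak u_2\subset\mathfrak n$, so $\mathfrak u$ acts on $S^{15}$ by skew matrices. These preserve $h$, hence commute with all $P_i$, and so vanish. The submersion is therefore inhomogeneous.

Suppose $G$ were a principal $U$-bundle over a homotopy $8$-sphere. Then $U$ is compact and $\pi_i(U)\cong\pi_i(G)$ for $i\le6$. So $U$ is connected, simply connected and simple.

- For $Sp(4)$ we get $\dim U=28$, so $U=Spin(8)$. But $\pi_4(Spin(8))=0$ and $\pi_4(Sp(4))=\mathbb Z_2$.
- For $SU(8)$ we get $\dim U=55$, so $U$ is $Spin(11)$ or $Sp(5)$. Their groups $\pi_5$ are $0$ and $\mathbb Z_2$, while $\pi_5(SU(8))=\mathbb Z$.

**Part 2.** We use a Clifford system, in the spirit of [FKM]. Let $J_1,\dots,J_7$ be anticommuting orthogonal complex structures on $\mathbb R^8$, extended by zero to $\mathbb R^9=\mathbb R^8\oplus\mathbb Re$. For $g\in SO(9)$ with first two columns $x,y$, put
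$$s=\langle x,e\rangle,\qquad t=\langle y,e\rangle,\qquad \omega_a=\langle J_ax,y\rangle .$$
For a unit vector $z\in\mathbb R^8$, the vectors $z,J_1z,\dots,J_7z$ form an orthonormal basis. Hence $|\omega|^2=(1-s^2)(1-t^2)-s^2t^2$, and $f=(s,t,\omega)$ maps to $S^8$.

Use the metric $-\frac12\operatorname{tr}(AB)$, and define $u\wedge v$ by $\langle u\wedge v,A\rangle=\langle Au,v\rangle$. In the right trivialization the gradients of $s,t,\omega_a$ are $x\wedge e$, $y\wedge e$ and $y\wedge J_ax-x\wedge J_ay$. From $\langle u\wedge v,u'\wedge v'\rangle=\langle u,u'\rangle\langle v,v'\rangle-\langle u,v'\rangle\langle v,u'\rangle$, their Gram matrix is
$$\begin{pmatrix}1-s^2&-st&-s\omega^T\\-st&1-t^2&-t\omega^T\\-s\omega&-t\omega&(1+|\omega|^2)I-2\omega\omega^T\end{pmatrix}.$$
It depends only on $f$, and it is at least $I-ff^T$. So $f$ is a Riemannian submersion for a suitable metric on $S^8$.

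Invariance of $s$ and $t$ forces $\mathfrak k=\mathfrak{so}(7)$, so $\mathfrak u_2\subset\mathfrak{so}(2)\oplus\mathfrak{so}(7)$. Consider an element of $\mathfrak u$ with first component $A$. Since it annihilates $s$, we have $\langle Ax,e\rangle+\lambda\langle y,e\rangle=0$ for all orthonormal $x,y$, where $\lambda$ is its $\mathfrak{so}(2)$-component. Thus $\lambda=0$ and $Ae=0$. Since it annihilates $\omega$, the matrix $A$ commutes with all $J_a$, so $A=0$. Hence $\dim\mathfrak u=21$, while the fibres have dimension $28$.

**Part 3.** We have $\mathfrak{so}(8)=\mathfrak{spin}(7)\oplus\operatorname{span}\{J_a\}$, where $\mathfrak{spin}(7)=\operatorname{span}\{J_aJ_b:a<b\}$. The quotient metric on $S^7=Spin(7)/G_2$ is round, because the isotropy representation is irreducible. Let $\pi_\theta$ be the projection to $S^7$ followed by the Hopf map of the complex structure
$$I_\theta=\cos\theta\,J_1J_2+\sin\theta\,J_1 .$$
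Each $\pi_\theta$ is Riemannian, and $\pi_0$ is a biquotient submersion.

Since $\mathfrak g_2$ is maximal, $\mathfrak u_2=\mathfrak g_2$. Therefore $\mathfrak u=(\mathfrak{spin}(7)\cap\mathbb RI_\theta)\oplus\mathfrak g_2$. For $\theta>0$ this is $0\oplus\mathfrak g_2$, of dimension $14$, while the fibres have dimension $15$.

Every isometry of $Spin(7)$ has the form $q\mapsto aq^{\pm1}b$. A congruence from $\pi_\theta$ to $\pi_{\theta'}$ preserves $0\oplus\mathfrak g_2$. So the exponent is $+1$, and $b$ lies in the normalizer $\pm G_2$ of $G_2$. It follows that $aI_\theta a^{-1}=\pm I_{\theta'}$. Comparing the norms of the components in $\operatorname{span}\{J_a\}$ gives $\theta=\theta'$. ∎

## 3. Proof of Theorem C

From now on we trivialize $TG$ by left translations, so vector fields are maps $G\to\mathfrak g$. With $\partial$ the directional derivative, $\nabla_YZ=\partial_YZ+\frac12[Y,Z]$. Square brackets always denote the bracket of $\mathfrak g$. Write $\mathcal V_q,\mathcal H_q\subset\mathfrak g$ for the vertical and horizontal spaces.

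For $V\in\mathcal V_p$ and $X\in\mathcal H_p$, put $\delta_VX=\partial_V\tilde X$, where $\tilde X$ is a local basic (horizontal and projectable) extension of $X$. This is a smooth tensor. The Lie bracket of a basic field and a vertical field is vertical. So every vertical extension $\tilde V$ of $V$ satisfies
$$\partial_X\tilde V\equiv\delta_VX-[X,V]\pmod{\mathcal V_p}.\tag{1}$$
The symmetry of the second fundamental form says that
$$\langle\delta_VX+\tfrac12[V,X],V'\rangle\ \text{ is symmetric in }V,V'\in\mathcal V_p.\tag{2}$$

The next lemma is the boundedness of holonomy fields, due to Tapp [T] for submersions.

**Lemma 3.1.** *We have $\delta_VX\in[X,\mathfrak g]$. Consequently, along a connected piece of a leaf, a basic field stays in one adjoint orbit.*

*Proof.* Let $J$ be the holonomy field along $\gamma(t)=p\exp tX$ with $J(0)=V$. It is vertical, and locally it is the variation field of horizontal geodesics with a common projection. Geodesics have constant left-trivialized velocity. So $\delta_{J(t)}X=C$ is independent of $t$, and $J'=C-[X,J]$.

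Let $Z$ be the component of $C$ in the centralizer of $X$. Then $J(t)=tZ+O(1)$. Choose $t_i\to\infty$ with $\gamma(t_i)\to p$. Since $J(t_i)/t_i\to Z$, we get $Z\in\mathcal V_p$ and $\delta_ZX=\lim C/t_i=0$. Now (2) with $V'=Z$ gives $|Z|^2=0$.

The last assertion follows because invariant polynomials separate adjoint orbits. ∎

The following is a version for subspaces of Dixmier's theorem [D]. See [P] for related uses of codimension three.

**Lemma 3.2.** *Let $H\subset\mathfrak s$ be good and let $\varphi:H\to\mathfrak s$ be linear.*

*(a) If $\varphi(X)\in[X,\mathfrak s]$ for all $X$, then $\varphi(X)=[X,b]$ for a unique $b\in\mathfrak s$.*

*(b) If $[\varphi(X),X]=0$ for all $X$, then $\varphi(X)=\lambda X$ for a constant $\lambda$.*

*Proof.* Let $f_1,\dots,f_r$ be homogeneous generators of the invariant polynomials, with $f_1$ quadratic and the others of higher degree. By Kostant [Ko], at a regular $X$ the gradients $\nabla f_i(X)$ form a basis of the centralizer of $X$. So on the regular set $\Omega\subset H_{\mathbb C}$ there is an exact sequence of algebraic vector bundles
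$$0\to\mathcal O^r\to\mathcal O\otimes\mathfrak s_{\mathbb C}\xrightarrow{\operatorname{ad}_X}\mathcal I\to0,$$
where $\mathcal I$ is the annihilator of the gradients. By (G1), the regular functions on $\Omega$ are the polynomials, and $H^1(\Omega,\mathcal O)=0$.

(a) The identities $\langle\varphi(X),\nabla f_i(X)\rangle=0$ extend to $H_{\mathbb C}$, so $\varphi$ is a section of $\mathcal I$. It lifts, so $\varphi(X)=[X,b(X)]$ with $b$ polynomial. Taking linear terms and real parts gives existence. Uniqueness follows from (G2).

(b) We have $\varphi=\sum c_i\nabla f_i$ with polynomials $c_i$. Take linear terms. ∎

Now let $O$ be a nonempty connected open set on which $\mathcal H_q$ is good.

**Step 1: Killing fields that are vertical to first order.** Fix $q\in O$ and $V\in\mathcal V_q$. By the two lemmas, there is a unique $b$ with $\delta_VX=[X,b]$ for all $X\in\mathcal H_q$. Put $a=V-b$. The Killing field $\xi(x)=\operatorname{Ad}(x^{-1}q)a+b$ has $\xi(q)=V$ and $\partial_Y\xi=[a,Y]$ at $q$.

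We claim that its horizontal component has zero derivative at $q$. In horizontal directions this follows from (1). For $V'\in\mathcal V_q$, (2) gives
$$\langle\delta_{V'}X,V\rangle=\langle[X,b]+[V,X],V'\rangle=\langle[a,X],V'\rangle .$$
Hence $\partial_{V'}\langle\xi,\tilde X\rangle=\langle[a,V'],X\rangle+\langle[a,X],V'\rangle=0$.

Let $\mathfrak u_q$ be the space of all Killing fields whose horizontal component vanishes at $q$ together with its first derivative. A Killing field vanishing at $q$ has derivative $Y\mapsto[c,Y]$ for some $c\in\mathfrak g$. If it lies in $\mathfrak u_q$, then $[c,\mathcal H_q]=0$, and $c=0$ by (G2). So $\mathfrak u_q$ consists exactly of the fields just constructed. These spaces form a smooth bundle of rank $k$ over $O$.

**Step 2: $\mathfrak u_q$ is independent of $q$.** Take a smooth section $q\mapsto\xi_q$ and a horizontal field $\tilde X$, and put $f(q,x)=\langle\xi_q(x),\tilde X(x)\rangle$. Both $f$ and $\partial_xf$ vanish on the diagonal. Differentiating along the diagonal shows that there $\partial_qf=0$, and that $\partial_q\partial_xf=-\partial_x\partial_xf$ is symmetric.

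Fix $p\in O$. Let $\eta_Y$ be the derivative of $q\mapsto\xi_q$ at $p$ in the direction $Y$. It is a Killing field, and it is vertical at $p$ because $\partial_qf=0$. Subtract the element of $\mathfrak u_p$ with the same value at $p$. The remainder has derivative $Y'\mapsto[SY,Y']$ at $p$, for a linear map $S:\mathfrak g\to\mathfrak g$. The symmetry says
$$\langle[SY,Y'],X\rangle=\langle[SY',Y],X\rangle\qquad(Y,Y'\in\mathfrak g,\ X\in\mathcal H_p).$$
Taking $Y=X$ gives $[SX,X]=0$. So $S=\lambda$ on $\mathcal H_p$, by Lemma 3.2(b). Taking $Y=X'\in\mathcal H_p$ then gives $\langle(S+\lambda)Y',[X',X]\rangle=0$. So $S=-\lambda$ on $\mathfrak g$, by (G2).

Thus $S=0$ and $\eta_Y\in\mathfrak u_p$. Hence $\mathfrak u_q=\mathfrak u$ is constant on $O$.

**Step 3: globalization.** Let $O'\supset O$ be the interior of the set of points $q$ where evaluation maps $\mathfrak u$ isomorphically onto $\mathcal V_q$. On $O'$, the local flow of any $\xi\in\mathfrak u$ consists of isometries preserving each leaf. So along a horizontal geodesic starting in $O'$, the field $\xi$ agrees initially with a holonomy field. Both are Jacobi fields, so they agree for all time.

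Holonomy transport is an isomorphism of vertical spaces, and the geodesic flow is a homeomorphism of the horizontal bundle. Therefore $O'$ contains every horizontal geodesic that meets it.

On an irreducible simply connected compact symmetric space with a Riemannian foliation of positive codimension, any two points are joined by a broken horizontal geodesic ([Ly, Corollary 3.3] and [Wi, Remark 2.2]; see also [MT]). Applying this to the universal cover of $G$ gives $O'=G$.

So $\mathfrak u$ is the Lie algebra of all vertical Killing fields, and the orbits of the corresponding connected group $U\subset G\times G$ are the leaves.

For a submersion, the closure of $U$ also preserves each fibre, so $U$ is closed. An element of $U$ fixing $q$ acts trivially on $\mathcal H_q$. It therefore fixes all broken horizontal geodesics from $q$, and hence all of $G$. ∎

## 4. Proof of Theorem B for $k<\mu(G)$

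We show that every subspace $H\subset\mathfrak g$ of codimension $k<\mu(G)$ is good.

Suppose $0\ne Z\in\mathfrak g$ is orthogonal to $[H,H]$. Then $H$ is isotropic for the skew form $\langle Z,[\cdot,\cdot]\rangle$. The rank of this form is the real dimension of the adjoint orbit of $Z$. That orbit is a flag variety, so the rank is at least $2\mu(G)$. This forces $k\ge\mu(G)$, and (G2) follows.

The complex subspaces of codimension $k$ violating (G1) form a Zariski closed $G_{\mathbb C}$-invariant subset of the Grassmannian. Suppose it is nonempty. By Borel's fixed point theorem, it contains a subspace $H'$ stable under a Borel subalgebra $\mathfrak b$. The annihilator $N$ of $H'$ is a $\mathfrak b$-submodule of dimension $k$.

A simple root space generates, as a $\mathfrak b$-module, the nilradical of a maximal parabolic subalgebra. This has dimension at least $\mu(G)$, so $N$ contains no simple root space. Consequently $N$ contains no nonzero element of the Cartan subalgebra, and then no negative root space.

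Thus $N$ is a sum of nonsimple positive root spaces. So $H'$ contains the Cartan subalgebra and the root spaces of all simple roots and their negatives. In particular it contains a principal $\mathfrak{sl}_2$, all of whose nonzero elements are regular. A closed algebraic cone that meets a $3$-plane only at $0$ has codimension at least $3$. So $H'$ satisfies (G1), a contradiction. Theorem C now applies. ∎

The last argument also gives the standard fact that the nonregular set has codimension at least $3$ in $\mathfrak g_{\mathbb C}$.

## 5. Thin subspaces of classical Lie algebras

In this section $\mathfrak g$ is $\mathfrak{so}(n)$, $\mathfrak{su}(n)$ or $\mathfrak{sp}(n)$ with $n\ge100$. It acts on $\mathbb F^n$, where $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively, and it has the inner product $\operatorname{Re}\operatorname{tr}(Y^*Y')$.

For an $\mathbb F$-subspace $E\subset\mathbb F^n$, let $\mathfrak g_E=\{Y\in\mathfrak g:YE^\perp=0\}$, and let $\rho_E:\mathfrak g\to\mathfrak g_E$ be the orthogonal projection. Dimensions and codimensions of such subspaces $E$ are taken over $\mathbb F$. For $Z\in\mathfrak g_{\mathbb C}$, put $o(Z)=\dim_{\mathbb C}[Z,\mathfrak g_{\mathbb C}]$.

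Call a subspace $D\subset\mathfrak g$ *thin* if
$$\dim(D\cap\ker\rho_E)\le\frac n{50}\operatorname{codim}E\qquad\text{for all }E .$$

**Lemma 5.1.** *For each $Z\in\mathfrak g_{\mathbb C}$ there is an $E$ with $[Z,\mathfrak g_E]=0$ and $n\operatorname{codim}E\le8\,o(Z)$.*

*Proof.* Assume $Z\ne0$. Let $\mathbb C^N$, with $N=n,n,2n$ respectively, be the defining module. Choose $\lambda$ to minimize $s=\operatorname{rank}(Z-\lambda)$. By the Jordan form, the centralizer of $Z$ in $\mathfrak{gl}_N$ has dimension $z\le N(N-s)$. So $o(Z)\ge Ns$ for $\mathfrak{sl}_N$.

In $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ the centralizer has dimension $(z-e)/2$ and $(z+e)/2$ respectively, where $e\le N$ is the number of odd Jordan blocks with eigenvalue $0$ (use [CM, §6.1] and the Jordan decomposition). Since $s\ge2$ for $\mathfrak{so}_N$, we get $o(Z)\ge Ns/4$ in all cases.

It remains to find $E$ of codimension at most $2s$. If $\mathbb F=\mathbb C$ or $\lambda=0$, take the $\mathbb F$-subspace corresponding to $\ker(Z-\lambda)\cap\ker(Z-\lambda)^*$. Otherwise $\lambda$ and $-\lambda$ have equal multiplicities, so $s\ge N/2$ and $E=0$ works. ∎

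**Lemma 5.2.** *Let $D$ be thin and $H=D^\perp$. For all $Z\in\mathfrak g_{\mathbb C}$,*
$$\dim(D_{\mathbb C}\cap[Z,\mathfrak g_{\mathbb C}])\le\tfrac16o(Z),\qquad\dim[Z,H_{\mathbb C}]\ge\tfrac56o(Z).\tag{3}$$
*Moreover $H$ is good, and the set $\{[X,Y]:X,Y\in H\}$ has nonempty interior in $\mathfrak g$.*

*Proof.* With $E$ as in Lemma 5.1, $[Z,\mathfrak g_{\mathbb C}]$ is orthogonal to $\mathfrak g_E$. This gives the first inequality, since $8/50<1/6$. The second follows because $\dim[Z,H_{\mathbb C}]=o(Z)-\dim(D_{\mathbb C}\cap[Z,\mathfrak g_{\mathbb C}])$.

Let $R_o=\{Z:o(Z)=o\}$, where $o\ge2$. Let $r$ be the rank and $h\ge12$ the Coxeter number. A Levi subalgebra with $j$-dimensional centre contains at most $(r-j)h$ of the $rh$ roots, so it has codimension at least $jh$. Apply this to the centralizer of the semisimple part of $Z$. It follows that the image of $R_o$ under $(f_1,\dots,f_r)$ has dimension at most $o/12$. Each fibre of this map is a finite union of orbits. Using (3) to bound tangent spaces, we get
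$$\dim R_o\le o+\tfrac o{12},\qquad\dim(R_o\cap D_{\mathbb C})\le\tfrac o6+\tfrac o{12}.$$

The differential of the bracket map $H_{\mathbb C}^2\to\mathfrak g_{\mathbb C}$ fails to be onto at $(X,Y)$ exactly when $[Z,X],[Z,Y]\in D_{\mathbb C}$ for some $Z\ne0$. For fixed $Z\in R_o$, these pairs have codimension at least $4o/3$ by (3). This exceeds $\dim R_o$. So the differential is onto generically, and hence at some real point. This proves the last assertion and (G2).

Let $\Sigma$ be the set of $X\in H_{\mathbb C}$ that commute with some line in $D_{\mathbb C}$. The lines in $R_o$ contribute a set of codimension at least $\frac56o-(\frac14o-1)>2$. For $X\notin\Sigma$ we have $H_{\mathbb C}+[X,\mathfrak g_{\mathbb C}]=\mathfrak g_{\mathbb C}$. So the action map $G_{\mathbb C}\times(H_{\mathbb C}\setminus\Sigma)\to\mathfrak g_{\mathbb C}$ is a submersion, and the preimage of the nonregular set has codimension at least $3$. This proves (G1). ∎

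**Lemma 5.3.** *Let $D$ be thin and $H=D^\perp$. Let $\varphi:H\to\mathbb F^n$ be real linear with $\varphi(X)\in\operatorname{im}X$ for all $X$. Then $\varphi(X)=Xw_0$ for some fixed $w_0$.*

*Proof.* Let $x\wedge v$ be the projection of $\frac12(vx^*-xv^*)$ to $\mathfrak g$, so that $\langle x\wedge v,Y\rangle=\langle Yx,v\rangle$. The functional $X\mapsto\langle\varphi(X),v\rangle$ vanishes when $Xv=0$. So we can choose $w(v)\in\mathbb F^n$ with
$$\langle\varphi(X),v\rangle=\langle w(v)\wedge v,X\rangle\qquad(X\in H).\tag{4}$$

*Claim: for almost every pair $(v,v')$, no nonzero element $x\wedge v+x'\wedge v'$ lies in $D$.*

Let $\tilde D=D+i\mathbb R\cdot\mathrm{Id}$ if $\mathbb F=\mathbb C$, and $\tilde D=D$ otherwise. Put $P=\operatorname{span}_{\mathbb F}(v,v')$. A nonzero element as in the claim gives a matrix $Z\in\tilde D$, of rank between $1$ and $4$, whose compression to $P^\perp$ vanishes. Then $P\cap\operatorname{im}Z\ne0$, since otherwise $P^\perp+\ker Z=\mathbb F^n$ and $Z=0$. For fixed $Z$, such pairs have real codimension at least $n-5$.

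A tangent vector at $Z$ to the matrices of the same rank has zero compression to $\ker Z$. By thinness, the possible $Z$ therefore form a semialgebraic set of dimension at most $4n/50+1<n-5$. This proves the claim.

Since (4) is linear in $v$, the claim gives, for almost every pair,
$$\big(w(v)-w(v+v')\big)\wedge v+\big(w(v')-w(v+v')\big)\wedge v'=0.\tag{5}$$
This also holds before projecting to $\mathfrak g$, because a scalar matrix of rank at most $4$ is zero. Applying it to vectors in $P^\perp$ shows that $w(v)-w(v')\in P$. So the affine lines $\ell(v)=w(v)+v\mathbb F$ and $\ell(v')$ meet.

By Fubini's theorem, there are independent $v_1,v_2$ such that $\ell(v_1)$ and $\ell(v_2)$ meet, say at $w_0$, and almost every $\ell(v)$ meets both. If $v\notin\operatorname{span}(v_1,v_2)$, then $\ell(v)$ meets the plane of these two lines at most once. So almost every $\ell(v)$ passes through $w_0$. Write $w(v)=w_0+v\,c(v)$ and $\iota(v)=\operatorname{Im}c(v)$. Then (5) reads
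$$v\,\iota(v)\,v^*+v'\iota(v')v'^*=(v+v')\,\iota(v+v')\,(v+v')^*.$$
Comparing mixed terms gives $\iota=0$ almost everywhere. Thus $w(v)\wedge v=w_0\wedge v$ almost everywhere, and (4) gives $\varphi(X)=Xw_0$. ∎

**Lemma 5.4.** *Let $L\subset(\mathbb R^\sigma)^N$ be a subspace, and put $t=(\dim L)/\sigma$. The bilinear forms*
$$\beta_{ij}(x,x')=\langle x'_i,x_j\rangle-\langle x_i,x'_j\rangle\qquad(i<j)$$
*on $L$ span a space of dimension at least $(t^2-t)/2$.*

*Proof.* Let $L_i=\{x\in L:x_1=\dots=x_{i-1}=0\}$. Let $Q_i$ be the orthogonal projection of $\mathbb R^\sigma$ onto $\{x_i:x\in L_i\}$, and let $\Gamma=\{(i,j):i<j,\ Q_iQ_j\ne0\}$. Since $\sum\operatorname{tr}Q_i=t\sigma$, the Cauchy–Schwarz inequality gives
$$t^2\sigma\le\operatorname{tr}\Big(\big(\textstyle\sum Q_i\big)^2\Big)\le t\sigma+2\sigma|\Gamma| .$$

It remains to show that the forms indexed by $\Gamma$ are independent. In a nontrivial linear combination, choose a pair $(i,j)$ with nonzero coefficient and $i+j$ maximal. On $L_i\times L_j$, the form $\beta_{ab}$ vanishes unless $a\ge i$ and $b\ge j$. So only $\beta_{ij}$ survives there. It equals $-\langle x_i,x'_j\rangle$, which is not identically zero. ∎

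## 6. Proof of Theorem B for $k\le10^{-12}\dim G$

We may assume $k\ge1$. Then $\mathfrak g$ is classical, and since $\dim G\le3n^2$,
$$k\le3\cdot10^{-12}n^2,\qquad n\ge5\cdot10^5.\tag{6}$$
By Lemma 5.2 and Theorem C, it suffices to find a point where $\mathcal V_p$ is thin.

For each $k$-dimensional subspace $\mathcal V\subset\mathfrak g$, choose $E\subset\mathbb F^n$ minimizing
$$\dim\rho_E(\mathcal V)+\frac n{100}\operatorname{codim}E .$$
The choice can be made semialgebraically. The Grassmannian is then a finite union of locally closed submanifolds on which $E$ is smooth and both $\dim E$ and $\dim\rho_E(\mathcal V)$ are constant [BCR]. Their preimages under $q\mapsto\mathcal V_q$ are locally closed and cover $G$, so one preimage has an interior point $p$. Near $p$ we obtain a smooth family $E_q$ and a smooth bundle $K_q=\mathcal V_q\cap\ker\rho_{E_q}$.

Put
$$E=E_p,\quad m=\operatorname{codim}E,\quad\mathfrak s=\mathfrak g_E,\quad D=\rho_E(\mathcal V_p),\quad H=\mathcal H_p\cap\mathfrak s .$$
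Then $H$ is the orthogonal complement of $D$ in $\mathfrak s$. Comparing $E$ with $\mathbb F^n$ gives
$$\dim K_p\ge nm/100,\qquad\text{and so}\qquad m\le3\cdot10^{-10}n.\tag{7}$$
Comparing $E$ with its own subspaces, and using $\dim E\ge n/2$, shows that $D$ is thin in $\mathfrak s$.

If $m=0$ we are done. Assume $m\ge1$. We will derive a contradiction.

**Step 1: along the leaf, $H$ moves by conjugation.** Let $\psi:H\to\mathfrak g$ be linear with $\psi(X)\in[X,\mathfrak g]$ for all $X$. As an $\mathfrak s$-module, $\mathfrak g$ is the sum of $\mathfrak s$, $m$ copies of $E$, and a trivial module. The trivial component of $\psi$ vanishes. Applying Lemmas 5.2, 3.2(a) and 5.3 to the other components gives
$$\psi(X)=[X,b]\quad\text{for some fixed }b\in\mathfrak g.\tag{8}$$

We now use Weil's local rigidity argument [We]. Let $\mathcal Y$ be the set of linear maps $\phi:H\to\mathfrak g$ such that $\phi(X)$ is conjugate to $X$ for every $X$. We claim that, near the inclusion $\phi_0$, the set $\mathcal Y$ equals the orbit $\operatorname{Ad}(G)\phi_0$.

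Otherwise there are $\phi_i\in\mathcal Y$ outside the orbit that converge to $\phi_0$. After conjugating, we may assume that $\phi_0$ is a point of the orbit nearest to $\phi_i$. A subsequence of $(\phi_i-\phi_0)/|\phi_i-\phi_0|$ converges to a unit vector $\psi$ normal to the orbit. Each $\psi(X)$ is tangent to the adjoint orbit of $X$. By (8), $\psi$ is then tangent to the orbit of $\phi_0$, a contradiction.

By Lemma 3.1, the maps $X\mapsto\tilde X(q)$ lie in $\mathcal Y$ for $q$ in a small neighbourhood $F$ of $p$ in its leaf. After shrinking $F$, there is therefore a smooth map $l:F\to G$ with $l(p)=1$ and
$$\tilde X(q)=\operatorname{Ad}(l(q)^{-1})X\qquad(X\in H).$$

**Step 2: a bound on brackets.** Put $y(q)=q\,l(q)^{-1}$, and consider the $\mathfrak g$-valued $1$-forms $a=y^{-1}dy$ and $b=dl\,l^{-1}$ on $F$. For $V$ tangent to $F$ and $X\in H$, differentiation gives
$$\operatorname{Ad}(l)V=a(V)+b(V),\qquad\operatorname{Ad}(l)\partial_V\tilde X=[X,b(V)].\tag{9}$$
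Hence $\operatorname{Ad}(l)\nabla_V\tilde X=\frac12[X,(b-a)(V)]$. Since $V\perp\tilde X$, the form $\rho_E(a+b)$ takes values in $D$.

To control $b-a$ we use O'Neill's formula, as Gromoll and Grove did for spheres [GG]. For an orthonormal basis $V_i$ of $\mathcal V_q$, define a quadratic form on $\mathfrak s$ by
$$T_q(Z)=\sum_i\langle(b-a)(V_i),Z\rangle^2 .$$
For $X,Y\in H$, the unnormalized curvature of the local quotient on the projections of $\tilde X,\tilde Y$ is
$$\tfrac14|[X,Y]|^2+3\sum_i\langle\nabla_{V_i}\tilde X,\tilde Y\rangle^2=\tfrac14|[X,Y]|^2+\tfrac34T_q([X,Y]).$$
This does not depend on $q\in F$. By Lemma 5.2 the brackets $[X,Y]$ fill an open set, so $T_q$ does not depend on $q$. Thus $\rho_E(b-a)$ takes values in the fixed subspace $D'=(\ker T_q)^\perp\subset\mathfrak s$, which has dimension at most $k$.

So $\rho_Ea$ and $\rho_Eb$ take values in $W=D+D'$, and so do their exterior derivatives. The Maurer–Cartan equations now give
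$$\rho_E[a(V),a(V')]\in W,\qquad\rho_E[b(V),b(V')]\in W,\qquad\dim W\le2k.\tag{10}$$

**Step 3: $a(K_p)$ and $b(K_p)$ are supported on few rows and columns.** Let $H_1\subset H$ consist of the directions in which $q\mapsto E_q$ has zero derivative at $p$. It has codimension at most $4nm$ in $H$.

Let $V\in K_p$, and put $Z=\rho_Ea(V)=-\rho_Eb(V)$. Extend $V$ to a section $\tilde V$ of $K$. For $X\in H_1$, differentiating $\rho_{E_q}\tilde V(q)=0$ gives $\rho_E\partial_X\tilde V=0$. By (1) and (9), $\partial_X\tilde V\equiv-[X,a(V)]$ modulo $\mathcal V_p$. Hence $[H_1,Z]\subset D$. Applying (3) in $\mathfrak s$ gives $\frac56o(Z)-4nm\le\frac16o(Z)$, that is,
$$o(Z)\le6nm .$$

In the linear space of all these $Z$, choose $Z_0$ with $o(Z_0)$ maximal. Lemma 5.1, applied in $\mathfrak s$, gives $E'\subset E$ with $[Z_0,\mathfrak g_{E'}]=0$ and codimension at most $96m$ in $E$. The codimension $m'$ of $E'$ in $\mathbb F^n$ thus satisfies $1\le m'\le100m$.

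If $\omega_0$ has maximal rank in a linear space of skew forms, then every form $\omega$ in that space restricts to zero on $\ker\omega_0$. Otherwise $\omega_0+\varepsilon\omega$ would have larger rank for small $\varepsilon$. Apply this to the forms $\langle Z,[\cdot,\cdot]\rangle$ on $\mathfrak s$. It shows that every $Z$ is orthogonal to $[\mathfrak g_{E'},\mathfrak g_{E'}]=\mathfrak g_{E'}$. Therefore
$$a(K_p),\ b(K_p)\subset\ker\rho_{E'} .$$

**Step 4: counting.** At $p$ we have $V=a(V)+b(V)$. By (7), one of the spaces $a(K_p)$, $b(K_p)$ has dimension at least $nm/200$. Pass to a subspace of it of codimension at most one, to remove a scalar block when $\mathbb F=\mathbb C$. Its elements then have the form
$$Y=\begin{pmatrix}0&x\\-x^*&z\end{pmatrix}\quad\text{on }E'\oplus E'^\perp .$$
The blocks $z$ range over a space of dimension at most $3m'^2$. So by (7), the blocks $x$ form a space $L$ with
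$$\dim L\ge nm/200-1-3m'^2\ge nm/250 .$$

Regard the rows $x_i$ of $x$, in orthonormal bases, as vectors in $\mathbb R^\sigma$, where $\sigma=m'\dim_{\mathbb R}\mathbb F\le400m$. Then $t=(\dim L)/\sigma\ge n/10^5\ge5$.

The upper left block of $[Y,Y']$ is $x'x^*-xx'^*$. The real parts of its entries above the diagonal are the forms $\beta_{ij}(x,x')$. They are linear functions of $\rho_{E'}[Y,Y']$, which lies in $\rho_{E'}W$ by (10). So these forms span a space of dimension at most $2k$. Lemma 5.4 gives
$$2k\ge\frac{t^2-t}2\ge\frac25t^2\ge4\cdot10^{-11}n^2 .$$
This contradicts (6). Hence $m=0$, and Theorem B is proved. ∎
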